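# Short proofs of the Batalin–Vilkovisky structures on Cotor and Tor over a Hopf algebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalzig constructed Batalin–Vilkovisky (BV) structures on Cotor over a left Hopf algebroid, with Yetter–Drinfeld algebra coefficients, and on Tor over a commutative Poisson Hopf algebroid. We give short proofs of both theorems over any commutative ground ring. For Cotor, the cyclic operator is characterised by one equation in a coendomorphism operad. For Tor, the BV identity follows because an alternating sum of eight Hochschild cocycles is a coboundary. We also reprove the companion theorem on Ext.

## 1. Introduction

The main results of Kowalzig's paper [K1] are the following. Precise statements are in §§3–5.

- **Theorem A** ([K1, Theorems 1.4 and 1.5]). The cobar complex of a bialgebroid with coefficients in a braided commutative Yetter–Drinfeld algebra is an operad with multiplication. Under Hopf and stability hypotheses it is cyclic, so its cohomology is a BV algebra.
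- **Theorem B** ([K1, Theorem 1.6]). The bar homology of a commutative Poisson Hopf algebroid is a BV algebra.
- **Theorem C** ([K1, Theorem 1.3]). The bar cochain complex with the coefficients of Theorem A is an operad with multiplication.

Under the usual flatness or projectivity hypotheses these complexes compute Cotor, Tor and Ext. As in [K1], the theorems concern the complexes and need no such hypothesis.

**Previous proofs.** For bialgebras and Hopf algebras with trivial coefficients, Theorem A is due to Gerstenhaber–Schack [GS] and Menichi [M]. For trivial coefficients, Theorem C is due to Kowalzig–Krähmer [KK2].

The general proofs in [K1] are computations in Sweedler notation. For Theorem A, one cyclic identity takes a chain of thirteen long equalities, and the checks of the other operad and cyclic identities are omitted. For Theorem B, the proof uses the calculus of [KK2] and a rewriting argument with twenty-five numbered terms, with further cancellations left to the reader. Later work uses Theorem A as an input [K2] or extends Theorem C [FK]. I know of no other proof of Theorem A or B in this generality.

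**What is new.** The contribution is the proofs.

1. In Theorem A, cochains are morphisms $V\to V^{\otimes p}$ in a monoidal category, so the operad axioms are automatic. The cyclic operator is determined by $(\mathrm{id}\otimes\tau f)\omega=(f\otimes\mathrm{id})\omega$ for one element $\omega$. Its two compatibilities with composition then take one line each.
2. Theorem B reduces to ordinary Hochschild homology. There the BV identity comes from splitting a square-zero extension of $R\otimes R\otimes R$. No shuffle is expanded, no Cartan calculus is used, and there is no division by 2.

**Inputs and credit.** No result of [K1] or [KK2] is used. We use elementary facts about bialgebroids and the shuffle map. As in [K1], the passage from operads to cohomology is by two general theorems:

- the cohomology of an operad with multiplication is a Gerstenhaber algebra [GS];
- for a cyclic operad with multiplication, Connes' operator makes it a BV algebra [M].

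The element $\omega$ imitates the symmetric form in the cyclic endomorphism operad of [GK]. Tensoring over $U$ to describe Hopf-cyclic cochains, and viewing the result as a trace, are known ideas [KK1, HKS, K3]. The reductions to Hochschild theory follow the ideas of [KR, FS], and the smash product in §5 is the scalar extension of [BM].

## 2. Conventions

Let $k$ be a commutative ring and $(U,A,s,t,\Delta,\varepsilon)$ a left bialgebroid. A left $U$-module is an $A$-bimodule by $axb=s(a)t(b)x$. Left $U$-modules form a monoidal category under $\otimes=\otimes_A$ with the diagonal action.

Write $\otimes_{A^{\rm op}}$ for the tensor product with relation $ut(a)\otimes v=u\otimes t(a)v$. One calls $U$ a *left Hopf algebroid* if
$$\beta:U\otimes_{A^{\rm op}}U\to U\otimes U,\qquad u\otimes v\mapsto u_{(1)}\otimes u_{(2)}v$$
is bijective. Put $u_+\otimes u_-=\beta^{-1}(u\otimes1)$. This map sends $s(a)t(b)$ to $s(a)\otimes s(b)$, and by [S, Proposition 3.7],
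$$u_+\otimes u_{-(1)}\otimes u_{-(2)}=u_{++}\otimes u_-\otimes u_{+-}.\tag{1}$$

Left coactions are written $\lambda(n)=n_{(-1)}\otimes n_{(0)}$. A *braided commutative Yetter–Drinfeld (YD) algebra* is an $A$-ring $N$ that is both a left $U$-module algebra and a left $U$-comodule algebra, such that
$$(u_{(1)}n)_{(-1)}u_{(2)}\otimes(u_{(1)}n)_{(0)}=u_{(1)}n_{(-1)}\otimes u_{(2)}n_{(0)},\qquad nn'=(n_{(-1)}n')n_{(0)}.$$
The first condition says that, for every left $U$-module $X$, the map
$$\sigma:N\otimes X\to X\otimes N,\qquad n\otimes x\mapsto n_{(-1)}x\otimes n_{(0)}$$
is $U$-linear.

Over a left Hopf algebroid, a right module and left comodule $M$ is *anti Yetter–Drinfeld (aYD)* if $m\cdot s(b)t(a)=amb$, for the bimodule structure underlying the comodule, and
$$\lambda(m\cdot u)=u_{(2)-}\,m_{(-1)}\,u_{(1)}\otimes m_{(0)}\cdot u_{(2)+}.\tag{2}$$
(In [K1], the tensor $u_{(1)}\otimes u_{(2)+}\otimes u_{(2)-}$ is written in the equal form $u_{+(1)}\otimes u_{+(2)}\otimes u_-$.) It is *stable* if $m_{(0)}\cdot m_{(-1)}=m$.

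Operads are nonsymmetric, with identity $\mathbf 1$. A *multiplication* consists of $\mu$ of arity 2 and $e$ of arity 0 with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\mathbf 1$. An operad with multiplication is *cyclic* if it has arity-preserving linear operators $\tau$, fixing $\mathbf 1$ and $\mu$, such that for $f,g$ of arities $p,q$,
$$
\begin{aligned}
\tau(f\circ_i g)&=\tau f\circ_{i-1}g&&(2\le i\le p),\\
\tau(f\circ_1g)&=\tau g\circ_q\tau f&&(p,q\ge1),\\
\tau^{p+1}f&=f.
\end{aligned}\tag{3}
$$

A *BV algebra* is a Gerstenhaber algebra with a square-zero operator $Q$ of degree $-1$ such that
$$\{x,y\}=(-1)^{|x|}\big(Q(xy)-Q(x)y-(-1)^{|x|}xQ(y)\big),\tag{4}$$
where $|x|$ is the degree of $x$.

## 3. Cotor

Let $N$ be a braided commutative YD algebra and put $C^p_{\rm co}=U^{\otimes p}\otimes N$. For $x\in U^{\otimes(i-1)}$, $u\in U$, $z\in U^{\otimes(p-i)}$ and $y\in U^{\otimes q}$, define
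$$(x\otimes u\otimes z\otimes n)\circ_i(y\otimes n')=x\otimes u_{(1)}y\otimes(u_{(2)}n')_{(-1)}z\otimes(u_{(2)}n')_{(0)}n.\tag{5}$$
Put $e=1_N$, $\mathbf 1=1\otimes1_N$ and $\mu=1\otimes1\otimes1_N$.

**Theorem A.**

1. *These operations make $C^\bullet_{\rm co}$ an operad with multiplication, whose complex is the cobar complex. Hence its cohomology is a Gerstenhaber algebra.*
2. *Suppose that $U$ is left Hopf, and that $A$ has a right $U$-action making it aYD for the coaction $a\mapsto s(a)\otimes1$. Put*
$$\partial u=1_A\cdot u,\qquad S(u)=t(\partial u_+)u_-.$$
*Then $n\cdot u=S(u)n$ makes $N$ an aYD module.*
3. *If this module is stable, the operad with multiplication is cyclic, with $\tau=\mathrm{id}$ in arity 0 and*
$$\tau(u\otimes z\otimes n)=u_-(z\otimes n_{(-1)})\otimes n_{(0)}\cdot u_+\qquad(z\in U^{\otimes(p-1)}).\tag{6}$$
*Hence its cohomology is a BV algebra.*

These are the operations of [K1], written with diagonal actions.

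### 3.1. Proof of part 1

We work in the monoidal category of $N$-bimodules in $U$-modules, with product $\otimes_N$. For any $U$-module $X$, the module $X\otimes N$ is such a bimodule under
$$n(x\otimes n')n''=n_{(-1)}x\otimes n_{(0)}n'n''.$$
The left action is associative because $N$ is a comodule algebra, and $U$-linear because $\sigma$ is. By coassociativity, the usual identification
$$(X\otimes N)\otimes_N(Y\otimes N)=X\otimes Y\otimes N$$
is one of bimodules. Braided commutativity gives
$$nw=(n_{(-1)}w)\,n_{(0)}\qquad(w\in X\otimes N).$$
So every $U$-linear, right $N$-linear map $X\otimes N\to Y\otimes N$ is also left $N$-linear.

Let $V=U\otimes N$, and let $V^p=U^{\otimes p}\otimes N$ be its $p$-th tensor power over $N$. By what was just shown, evaluation at $1\otimes1_N$ is a bijection
$$\operatorname{Hom}(V,V^p)=\operatorname{Hom}_U(U,V^p)=C^p_{\rm co}.$$
The element $f$ corresponds to the morphism $u\otimes n\mapsto(uf)n$. Formula (5) now reads
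$$f\circ_i g=(\mathrm{id}^{i-1}\otimes_N g\otimes_N\mathrm{id}^{p-i})\,f.$$
Thus $C^\bullet_{\rm co}$ is the coendomorphism operad of $V$.

The morphisms $\mu$ and $e$ are $\Delta\otimes\mathrm{id}_N$ and $\varepsilon\otimes\mathrm{id}_N$, so they form a multiplication. By (5), the cofaces $\mu\circ_2f$, $f\circ_i\mu$ and $\mu\circ_1f$ respectively prepend $1$, apply $\Delta$ in position $i$, and apply $\lambda$. These are the cobar cofaces. ∎

### 3.2. A trace

Assume the hypotheses of part 2. For a left $U$-module $W$, let $T(W)=A\otimes_UW$, and write $\langle w\rangle=1\otimes_Uw$. Since $\partial s=\mathrm{id}$, this is the quotient of $W$ by the relations
$$\langle uw\rangle=\langle s(\partial u)w\rangle.$$
In particular $\langle t(a)w\rangle=\langle s(a)w\rangle$.

**Lemma 1.** *Let $X,Y$ be left $U$-modules.*

- *(a) The map $Y\to T(U\otimes Y)$, $y\mapsto\langle1\otimes y\rangle$, is bijective.*
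- *(b) $\langle ux\otimes y\rangle=\langle x\otimes S(u)y\rangle$ in $T(X\otimes Y)$.*
- *(c) The flip $\langle x\otimes y\rangle\mapsto\langle y\otimes x\rangle$ is a well-defined map $T(X\otimes Y)\to T(Y\otimes X)$.*

*Proof.* Tensoring $\beta$ over $U$ with $Y$ gives an isomorphism of left $U$-modules $U\otimes_{A^{\rm op}}Y\to U\otimes Y$, with inverse $u\otimes y\mapsto u_+\otimes u_-y$. Applying $T$ gives (a), with inverse $\langle u\otimes y\rangle\mapsto t(\partial u_+)u_-y$.

This also proves (b) for $X=U$ and $x=1$. The general case follows by applying the module map $U\to X$, $v\mapsto vx$.

For (c), the flip respects the tensor product over $A$, because
$$\langle y\otimes xa\rangle=\langle t(a)(y\otimes x)\rangle=\langle s(a)(y\otimes x)\rangle=\langle ay\otimes x\rangle.$$
Condition (2) for $1\in A$ says that $S(u_{(2)})u_{(1)}=s(\partial u)$. So by (b),
$$\langle u_{(2)}y\otimes u_{(1)}x\rangle=\langle y\otimes s(\partial u)x\rangle.$$
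Thus the flip also respects the defining relations of $T$. ∎

From (1) we also have
$$S(u)(x\otimes y)=u_-x\otimes S(u_+)y.\tag{7}$$

### 3.3. Proof of part 2

By (b), $\langle uv\otimes n\rangle=\langle1\otimes S(v)S(u)n\rangle$. By (a), $S(uv)n=S(v)S(u)n$. Also $S(s(b)t(a))=s(a)t(b)$. So $n\cdot u$ is a right action inducing the required bimodule structure.

In $T(U\otimes U\otimes N)$, (b) gives
$$\langle1\otimes1\otimes S(u)n\rangle=\langle u_{(1)}\otimes u_{(2)}\otimes n\rangle.$$
Flip the first factor to the end on both sides. Then (b) and (a) give
$$S(u)n\otimes1=S(u_{(2)})(n\otimes u_{(1)})\quad\text{in }N\otimes U.$$
Apply the $U$-linear map $\sigma$ to obtain $\lambda(n\cdot u)=S(u_{(2)})(n_{(-1)}u_{(1)}\otimes n_{(0)})$. By (7), this is (2). ∎

### 3.4. Proof of part 3

Put $\omega=\langle1\otimes1\otimes1_N\rangle\in T(V^2)$. Below, morphisms are tensored over $N$ and act through the functor $T$. For $f=x\otimes n\in C^p_{\rm co}$,
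$$(\mathrm{id}\otimes f)\omega=\langle1\otimes f\rangle,\qquad(f\otimes\mathrm{id})\omega=\langle x\otimes n_{(-1)}\otimes n_{(0)}\rangle.$$
Apply (b) to the first factor in the second expression, and compare with (6) using (7). If $p=0$, use stability instead. The result is
$$(f\otimes\mathrm{id})\,\omega=(\mathrm{id}\otimes\tau f)\,\omega.\tag{8}$$
By (a), this equation determines $\tau f$.

For $2\le i\le p$,
$$((f\circ_ig)\otimes\mathrm{id})\omega=(\mathrm{id}^{i-1}\otimes g\otimes\mathrm{id}^{p-i+1})(\mathrm{id}\otimes\tau f)\omega=(\mathrm{id}\otimes(\tau f\circ_{i-1}g))\omega.$$
For $p,q\ge1$,
$$((f\circ_1g)\otimes\mathrm{id})\omega=(g\otimes\tau f)\omega=(\mathrm{id}^q\otimes\tau f)(\mathrm{id}\otimes\tau g)\omega=(\mathrm{id}\otimes(\tau g\circ_q\tau f))\omega.$$
These are the first two identities in (3). By (6), $\tau$ fixes $\mathbf 1$ and $\mu$.

Finally, the flip followed by $\sigma$ defines an operator on $T(V^{p+1})$:
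$$\rho\langle u^0\otimes\cdots\otimes u^p\otimes n\rangle=\langle u^1\otimes\cdots\otimes u^p\otimes n_{(-1)}u^0\otimes n_{(0)}\rangle.$$
By (8), $\rho\langle1\otimes f\rangle=\langle1\otimes\tau f\rangle$. For $x\in U^{\otimes(p+1)}$, coassociativity, (b) and stability give
$$\rho^{p+1}\langle x\otimes n\rangle=\langle n_{(-1)}x\otimes n_{(0)}\rangle=\langle x\otimes n_{(0)}\cdot n_{(-1)}\rangle=\langle x\otimes n\rangle.$$
Hence $\tau^{p+1}=\mathrm{id}$. ∎

## 4. Tor

Let $U$ be a commutative left Hopf algebroid. Then $A$ is commutative and $\varepsilon$ is an algebra map. Regard $U$ as an $A$-algebra through $t$. Tuples of elements of $U$ now denote tensors over $A$ for this structure.

The bar complex $C_\bullet=C_\bullet(U,A)$ has $C_0=A$, and $C_n$ is spanned by the tuples $(u^1,\dots,u^n)$. The face $d_0$ applies $\varepsilon$ to $u^n$, the face $d_n$ applies it to $u^1$, and each other $d_i$ multiplies $u^{n-i}$ and $u^{n-i+1}$. Degeneracies insert $1$. This is a simplicial commutative algebra, so its homology is graded commutative under the simplicial shuffle product $\times$.

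For an $A$-bilinear map $\theta:U\times U\to A$, put
$$D(u,v)=s\big(\theta(u_{(1)},v_{(1)})\big)u_{(2)}v_{(2)}.$$
One calls $\theta$ a *Poisson structure* if
$$
\begin{gathered}
\varepsilon(u)\theta(v,w)-\theta(uv,w)+\theta(u,vw)-\theta(u,v)\varepsilon(w)=0,\\
\theta(D(u,v),w)=\theta(u,D(v,w)).
\end{gathered}\tag{9}
$$
The Poisson boundary $b^\theta=-\mathcal L_\theta$ of [K1, §§4.1, 4.3] vanishes on $C_0$. With $\bar u=u^1_-\cdots u^n_-$, it is given for $n\ge1$ by
$$
\begin{aligned}
b^\theta(u^1,\dots,u^n)={}&\theta(u^n_+,\bar u)\,(u^1_+,\dots,u^{n-1}_+)\\
&+\sum_{i=1}^{n-1}(-1)^{n-i}(u^1,\dots,D(u^i,u^{i+1}),\dots,u^n)\\
&+(-1)^n\theta(\bar u,u^1_+)\,(u^2_+,\dots,u^n_+).
\end{aligned}\tag{10}
$$

**Theorem B.** *For every Poisson structure $\theta$, the bracket*
$$\{x,y\}_\theta=(-1)^{p-1}b^\theta(x\times y)+(-1)^p\,b^\theta x\times y+x\times b^\theta y\qquad(x\in C_p)$$
*induces a BV algebra structure on $H(C_\bullet)$, with generator $-b^\theta$.*

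*A sign convention.* Because the faces are numbered from the right, our product on $C_p\times C_q$ is $(-1)^{pq}$ times the formula printed in [K1, §4.4.1]. Ours is the sign for which the Leibniz rule stated there, $b(x\times y)=bx\times y+(-1)^px\times by$, holds. Multiplication by $(-1)^{n(n-1)/2}$ on $C_n$ interchanges the two products. So for the printed product, one replaces $b^\theta$ by $(-1)^{n-1}b^\theta$ on $C_n$.

### 4.1. The Hochschild case

Let $K$ be a commutative ring. In this subsection tensor products are over $K$. For a $K$-algebra $P$, let $Z_n(P)=P^{\otimes(n+1)}$ be the Hochschild complex, with boundary
$$b(a_0,\dots,a_n)=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)+(-1)^n(a_na_0,a_1,\dots,a_{n-1}).$$
The shuffle map $\mathrm{sh}:Z(P)\otimes Z(P')\to Z(P\otimes P')$ is a natural chain map that is associative, unital and graded symmetric [L, §4.2]. For a commutative algebra $R$ with multiplication $m$, the shuffle product is $x\times y=m_*\mathrm{sh}(x,y)$.

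For a bilinear map $\pi:R\times R\to R$, let $b_\pi$ be given by the formula for $b$ with $\pi$ in place of the product. It is zero in degree 0.

Given homogeneous $x_1,x_2,x_3$ and $I\subseteq\{1,2,3\}$, let $x_I$ be the ordered product of the $x_i$ with $i\in I$, where $x_\emptyset=1$. Let $\kappa_I$ be the Koszul sign of moving these factors to the front.

**Proposition 2.** *Let $R$ be a commutative $K$-algebra and $\pi$ a Hochschild 2-cocycle. Then $b_\pi$ anticommutes with $b$, and in Hochschild homology*
$$\sum_{I\subseteq\{1,2,3\}}(-1)^{\#I}\kappa_I\;b_\pi(x_I)\times x_{I^c}=0.\tag{11}$$

*Proof.* **Step 1: coboundaries act trivially.** Let $f:P\to R$ be an algebra map and $c:P\times P\to R$ a bilinear map. Define $L_c:Z_n(P)\to Z_{n-1}(R)$ by the formula for $b$, using $c$ on the two merged entries and $f$ on all the others.

For a linear map $\psi:P\to R$, put
$$\delta\psi(a,a')=f(a)\psi(a')-\psi(aa')+\psi(a)f(a'),$$
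$$h(a_0,\dots,a_n)=\sum_{i=0}^n(fa_0,\dots,\psi a_i,\dots,fa_n).$$
Comparing one face at a time gives $L_{\delta\psi}=bh-hb$. So $L_{\delta\psi}$ sends cycles to boundaries.

The cocycle identity gives $\pi(a,1)=\pi(1,a)=a\pi(1,1)$. Subtracting the coboundary of $a\mapsto a\pi(1,1)$ therefore lets us assume that $\pi(a,1)=\pi(1,a)=0$.

**Step 2: deform one factor.** Let $\eta^2=0$. The product $aa'+\eta\pi(a,a')$ makes $R[\eta]$ a unital $K[\eta]$-algebra with Hochschild boundary $b+\eta b_\pi$. Hence $bb_\pi+b_\pi b=0$.

The shuffle map for this algebra and the undeformed $R[\eta]$ is a chain map. The coefficient of $\eta$ in this statement is
$$b_{\pi'}\,\mathrm{sh}(x,y)=\mathrm{sh}(b_\pi x,y),\tag{12}$$
where $\pi'(a\otimes r,a'\otimes r')=\pi(a,a')\otimes rr'$ is the induced cocycle on $R\otimes R$.

**Step 3: express (11) by one cocycle.** Take $P=R^{\otimes3}$, and let $f:P\to R$ be the multiplication. Define algebra maps $g_I:P\to R\otimes R$ by $g_I(a_1\otimes a_2\otimes a_3)=a_I\otimes a_{I^c}$. Then $mg_I=f$, and
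$$\pi_I(a,a')=m\pi'(g_Ia,g_Ia')=\pi(a_I,a'_I)\,a_{I^c}a'_{I^c}$$
is a 2-cocycle on $P$ with values in $R$.

For cycles $x_1,x_2,x_3$, let $z=\mathrm{sh}(x_1,x_2,x_3)$, a cycle in $Z(P)$. The properties of the shuffle map give $(g_I)_*z=\kappa_I\,\mathrm{sh}(x_I,x_{I^c})$. By (12),
$$L_{\pi_I}z=m_*\,b_{\pi'}\,(g_I)_*z=\kappa_I\,b_\pi(x_I)\times x_{I^c}.$$
So the left side of (11) is $L_cz$, where $c=\sum_I(-1)^{\#I}\pi_I$. By Step 1, it remains to show that $c$ is a coboundary.

**Step 4: split the extension.** If $a$ and $a'$ both have entry $1$ in the same slot $l$, then $c(a,a')=0$. Indeed, the terms for $I$ and $I\cup\{l\}$ cancel for each $I\not\ni l$.

Form the associative algebra $E=P\oplus R$ with product
$$(a,r)(a',r')=\big(aa',\ f(a)r'+rf(a')+c(a,a')\big).$$
Let $\iota_i:R\to P$ be the inclusion in slot $i$, and put $e_i(r)=(\iota_ir,0)$. For any $i,j$ there is a slot different from both, so
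$$e_i(r)e_j(r')=(\iota_i(r)\iota_j(r'),0).$$
Thus the $e_i$ are multiplicative and their images commute. Consequently
$$a_1\otimes a_2\otimes a_3\longmapsto e_1(a_1)e_2(a_2)e_3(a_3)$$
is a multiplicative linear map $P\to E$. It has the form $a\mapsto(a,-\psi(a))$, and its multiplicativity says exactly that $c=\delta\psi$. ∎

### 4.2. Reduction to the Hochschild case

Let $Z_\bullet=Z_\bullet(U)$, taken over $K=A$, and put $\pi(u,v)=D(v,u)$.

**Lemma 3.** *The map $\pi$ is an associative Hochschild 2-cocycle. There is a split injection $j:C_\bullet\to Z_\bullet$ of simplicial commutative $k$-algebras with $jb^\theta=b_\pi j$.*

*Proof.* Since $U$ is commutative, right $U$-comodules form a symmetric monoidal category over $A$. For a comodule $X$, composition with $\varepsilon$ identifies colinear maps $X\to U$ with $A$-linear maps $X\to A$. By its formula, $D$ is the colinear map corresponding to $\theta$.

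The Hochschild coboundary and the associator of $D$ are therefore colinear. Their composites with $\varepsilon$ vanish by (9), so they vanish. The same then holds for $\pi$, by commutativity of $U$.

The faces and degeneracies of $Z_\bullet$ are colinear, and so is $b_\pi$. Hence the coinvariants $Z^{\rm co}_\bullet$ form a simplicial $k$-subalgebra preserved by $b_\pi$. Consider the map of simplicial algebras
$$r:Z_\bullet\to C_\bullet,\qquad r(a_0,\dots,a_n)=\varepsilon(a_0)(a_n,\dots,a_1).$$
We show that it restricts to an isomorphism on $Z^{\rm co}_\bullet$. This is the usual passage from homogeneous to inhomogeneous coordinates.

For each commutative $k$-algebra $\Lambda$, the algebra maps $A\to\Lambda$ and $U\to\Lambda$ are the objects and arrows of a category. Composition is given by $u(gh)=u_{(1)}(g)u_{(2)}(h)$ when the target of $g$ is the source of $h$. The isomorphism $\beta$ represents $(g,h)\mapsto(gh,h)$. So this category is a groupoid, and $u_+(g)u_-(h)=u(gh^{-1})$.

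By Yoneda's lemma we may compute with such points. An element of $Z_n$ is a function of arrows $g_0,\dots,g_n$ with a common target. It is coinvariant exactly when it is unchanged by $(g_i)\mapsto(g_ih)$. The map $r$ sets $g_0$ equal to an identity and reverses the remaining variables. Its restriction to $Z^{\rm co}_n$ therefore has the inverse
$$(jx)(g_0,\dots,g_n)=x(g_ng_0^{-1},\dots,g_1g_0^{-1}).$$
Explicitly, $j=s$ in degree 0, and $j(u^1,\dots,u^n)=(\bar u,u^n_+,\dots,u^1_+)$.

Finally, we compute $rb_\pi j$. The inner faces of $b_\pi$ do not involve $a_0$, so, since $rj=\mathrm{id}$, they give the middle sum in (10). Since $\varepsilon D=\theta$, the two outer faces give the other two terms. Thus $rb_\pi j=b^\theta$. As $b_\pi$ preserves $Z^{\rm co}_\bullet$, it follows that $b_\pi j=jb^\theta$. ∎

### 4.3. Proof of Theorem B

Since $\pi$ is associative, $b_\pi^2=0$: the usual proof of $b^2=0$ needs no unit. The map $j$ preserves shuffle products and is injective both on chains and on homology. By Proposition 2 and Lemma 3, $Q=-b^\theta$ therefore acts on $H(C_\bullet)$ and satisfies $Q1=0$, $Q^2=0$ and (11).

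We finish with Koszul's standard argument [Kos], included to show that it works over any ring. Identify elements with their multiplication operators and use graded commutators.

Identity (11) says that $[[[Q,x],y],z](1)=0$ for all $x,y,z$. Hence $[[Q,x],y]$ is multiplication by its value at $1$. With $\ell_x=(-1)^{|x|}[Q,x]$, the bracket (4) is therefore
$$\{x,y\}=[\ell_x,y].$$
This gives the Leibniz rule. Graded antisymmetry follows from (4) and graded commutativity. From $Q^2=0$ we get $[Q,\ell_x]=0$, and hence $\ell_{\{x,y\}}=[\ell_x,\ell_y]$. Taking the commutator with $z$ gives the Jacobi identity. For $Q=-b^\theta$, the bracket (4) is $\{\,,\}_\theta$. ∎

## 5. Ext

Let $U$ be any left bialgebroid and $N$ a braided commutative YD algebra. Tuples now denote tensors over $A^{\rm op}$. Put $C^0(U,N)=N$. For $p\ge1$, let $C^p(U,N)$ consist of the linear maps $\varphi:U^{\otimes_{A^{\rm op}}p}\to N$ with $\varphi(t(a)u^1,\dots,u^p)=\varphi(u^1,\dots,u^p)a$.

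For $x=(u^1,\dots,u^p)$, abbreviate
$$x_{[0]}=(u^1_{(1)},\dots,u^p_{(1)}),\qquad x_{[l]}=u^1_{(l+1)}\cdots u^p_{(l+1)}\quad(l\ge1),$$
with empty products equal to $1$. For tuples $x,y,z$ of lengths $i-1$, $q$, $p-i$, the composition of [K1] is
$$(\varphi\circ_i\psi)(x,y,z)=\varphi(x_{[0]},n_{(-1)}y_{[1]},z)\,(x_{[1]}n_{(0)}),\qquad n=\psi(y_{[0]}).\tag{13}$$

**Theorem C.** *With $e=1_N$, $\mathbf 1(u)=\varepsilon(u)1_N$ and $\mu(u,v)=\varepsilon(uv)1_N$, this is an operad with multiplication, whose complex is the bar cochain complex. Hence its cohomology is a Gerstenhaber algebra.*

*Proof.* We embed it in a Hochschild operad. Write $n^\circ$ for $n$ viewed in $N^{\rm op}$. Let $W=N^{\rm op}\otimes_{A^{\rm op}}U$ be the smash product algebra [KS], with commutation rule $un^\circ=(u_{(2)}n)^\circ u_{(1)}$. View the coaction as the map $\lambda:N\to W$, $\lambda(n)=n_{(0)}^\circ n_{(-1)}$. Then
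$$\lambda(n)m^\circ=m^\circ\lambda(n),\qquad\lambda(nm)=\lambda(n)\lambda(m),\qquad\lambda(u_{(1)}n)u_{(2)}=u\lambda(n).\tag{14}$$
The first identity follows from braided commutativity. The second follows from the first and the comodule algebra axiom. The third is the YD condition.

The $p$-th tensor power of $W$ over $N^{\rm op}$ is $N^{\rm op}\otimes_{A^{\rm op}}U^{\otimes_{A^{\rm op}}p}$, with right action $xn^\circ=(x_{[1]}n)^\circ x_{[0]}$. Define a left $N^{\rm op}$-linear map from it to $W$ by
$$D_\varphi(x)=\lambda(\varphi(x_{[0]}))\,x_{[1]}.$$
It is also right linear, since
$$D_\varphi(xn^\circ)=\lambda(\varphi(x_{[0]}))(x_{[2]}n)^\circ x_{[1]}=D_\varphi(x)n^\circ.$$

The algebra $W$ acts on $N$, with $U$ acting as given and $n^\circ$ acting by right multiplication. Then $\lambda(n)$ acts by left multiplication, so $D_\varphi(x)1_N=\varphi(x)$. Thus $\varphi\mapsto D_\varphi$ is injective.

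With $n$ as in (13), the identities (14) give
$$
\begin{aligned}
D_{\varphi\circ_i\psi}(x,y,z)
&=\lambda\big(\varphi(x_{[0]},n_{(-1)}y_{[1]},z_{[0]})\big)\,x_{[1]}\,\lambda(n_{(0)})\,y_{[2]}z_{[1]}\\
&=(x_{[2]}n_{(0)})^\circ\,\lambda\big(\varphi(x_{[0]},n_{(-2)}y_{[1]},z_{[0]})\big)\,x_{[1]}n_{(-1)}y_{[2]}z_{[1]}\\
&=(x_{[1]}n_{(0)})^\circ\,D_\varphi(x_{[0]},n_{(-1)}y_{[1]},z)\;=\;D_\varphi(x,D_\psi(y),z).
\end{aligned}
$$
Moreover, $D_e$, $D_{\mathbf 1}$ and $D_\mu$ are the unit, the identity and the product of $W$. So $C^\bullet(U,N)$ is a suboperad with multiplication of the endomorphism operad of $W$ in $N^{\rm op}$-bimodules.

Applied to $1_N$, the Hochschild cofaces of $D_\varphi$ give
$$u^1\varphi(u^2,\dots,u^{p+1}),\qquad\varphi(\dots,u^iu^{i+1},\dots),\qquad\varphi\big(u^1,\dots,u^p\,t(\varepsilon u^{p+1})\big).$$
These are the bar cofaces. ∎

## References

- [BM] T. Brzeziński, G. Militaru, *Bialgebroids, $\times_A$-bialgebras and duality*, J. Algebra 251 (2002).
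- [FK] D. Fiorenza, N. Kowalzig, *Brackets and products from centres in extension categories*, arXiv:2112.11552.
- [FS] M. Farinati, A. Solotar, *G-structure on the cohomology of Hopf algebras*, Proc. Amer. Math. Soc. 132 (2004).
- [GK] E. Getzler, M. Kapranov, *Cyclic operads and cyclic homology*, in Geometry, Topology, and Physics, International Press, 1995.
- [GS] M. Gerstenhaber, S. Schack, *Algebras, bialgebras, quantum groups, and algebraic deformations*, Contemp. Math. 134 (1992).
- [HKS] M. Hassanzadeh, M. Khalkhali, I. Shapiro, *Monoidal categories, 2-traces, and cyclic cohomology*, arXiv:1602.05441.
- [K1] N. Kowalzig, *Batalin–Vilkovisky algebra structures on (Co)Tor and Poisson bialgebroids*, arXiv:1305.2992. Numbering refers to the arXiv text.
- [K2] N. Kowalzig, *When Ext is a Batalin–Vilkovisky algebra*, J. Noncommut. Geom. 12 (2018), 1081–1131.
- [K3] N. Kowalzig, *Centres, trace functors, and cyclic cohomology*, arXiv:2012.13790.
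- [KK1] N. Kowalzig, U. Krähmer, *Cyclic structures in algebraic (co)homology theories*, Homology Homotopy Appl. 13 (2011), 297–318.
- [KK2] N. Kowalzig, U. Krähmer, *Batalin–Vilkovisky structures on Ext and Tor*, arXiv:1203.4984.
- [Kos] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985).
- [KR] M. Khalkhali, B. Rangipour, *Invariant cyclic homology*, arXiv:math/0207118.
- [KS] L. Kadison, K. Szlachányi, *Bialgebroid actions on depth two extensions and duality*, Adv. Math. 179 (2003).
- [L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.
- [M] L. Menichi, *Batalin–Vilkovisky algebras and cyclic cohomology of Hopf algebras*, K-Theory 32 (2004); arXiv:math/0311276.
- [S] P. Schauenburg, *Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)*, Contemp. Math. 267 (2000).
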